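\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,enumitem,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof.]}{\end{proof}}

\DeclareMathOperator{\bw}{bw}
\DeclareMathOperator{\fw}{fw}
\newcommand{\ba}{\backslash}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\setenumerate{label=\rm(\roman*)}

\title{Excluded minors of large branch-width from graphs on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matroids, excluded minors, partial fields, fragility, branch-width}

\begin{document}

\begin{abstract}
Let $M$ be an excluded minor for representability over a partial field that has a homomorphism to a finite field $\mathbb F$.
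The fragility method seeks to bound the branch-width of $M$ in terms of $\mathbb F$ and a strong stabilizer.
We prove that no bound in terms of $\mathbb F$ alone exists, even when $\mathbb F=\GF(4)$: for every odd prime $p$, some quaternary excluded minor for $\GF(p)$ has branch-width more than $\sqrt p/8-2$.
We also construct a minor-closed class of rational matroids that has infinitely many excluded minors, but only finitely many of each branch-width.
Both results follow from a description, over all partial fields, of the representability of lift matroids of graphs on the torus.
\end{abstract}

\maketitle

\section{Introduction}

This paper grew out of the work of Brettell, Oxley, Semple, and Whittle \cite{BOSW1} on fragility in excluded minors.
It locates two limits of the method used there.
That method has produced the excluded minors for the $2$-regular matroids \cite{BOSW2}, and behind it lies a conjecture of Mayhew, Whittle, and van Zwam \cite[Conjecture~1.3]{MWZ}: a partial field with a homomorphism to a finite field has only finitely many excluded minors.
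The conjecture would follow from the two main theorems announced by Geelen, Gerards, and Whittle \cite{GGW14}, whose proofs have not appeared in full.
The introductions to \cite{MWZ,BOSW2} give the wider picture, and Section~\ref{pre} contains the definitions.

Let $M$ be an excluded minor for a partial field $\PP$ that has a homomorphism to $\GF(q)$.
The method has three steps.
\begin{enumerate}
\item Show that $M$ is within a few elements of an $N$-fragile matroid, where $N$ is a strong stabilizer \cite{BCOSW,BOSW1}.
\item Bound the branch-width of the $N$-fragile matroids. The Bounded Canopy Conjecture \cite[Conjecture~1.5]{MWZ} predicts a bound in terms of $q$ and $N$.
\item Bound the size of an excluded minor of given branch-width, as Geelen and Whittle \cite{GW02} showed can be done.
\end{enumerate}

Apart from the choice of $N$, the bound on branch-width that comes out of (i) and (ii) depends on $\PP$ only through $q$.
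It is tempting to hope that a bound depending only on $q$ holds for every excluded minor, whether or not it has a small strong stabilizer.
This would prove the conjecture above, by (iii).
The free spikes \cite{OVW} are consistent with the hope.
They provide arbitrarily large quaternary excluded minors for prime fields, but their branch-width is three.
The construction of Mayhew, Newman, and Whittle \cite{MNW} gives excluded minors of large branch-width for infinite fields, but not within the matroids over one finite field.

Theorem~\ref{main}, our main result, shows that the hope fails for $q=4$.
For every odd prime $p$, it gives an excluded minor for $\GF(4)\times\GF(p)$ that is quaternary, has at most $9p$ elements, and has branch-width more than $\sqrt p/8-2$.
Moreover, these matroids are far from fragile with respect to each of their small minors, so no result of type (ii) for small $N$ could control them.

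Theorem~\ref{second} concerns the role of the finite field.
It gives a minor-closed class of rational matroids whose members of any bounded branch-width are representable over a single finite field.
Thus (iii) applies at every branch-width.
Nevertheless, the class has infinitely many excluded minors, and it contains $(F_7^-)^*$-fragile matroids of unbounded branch-width.

These results are negative, and they fall short of the central problems.
We do not settle the conjecture of Mayhew, Whittle, and van Zwam, nor do we bound the excluded minors for $\GF(5)$ or for dyadic matroids.

Our matroids are lift matroids in the sense of Zaslavsky \cite{Zas}.
Biased graphs defined by topology were studied by DeVos, Funk, and Pivotto \cite{DFP}, and the correspondence between representations and gain functions by Funk, Pivotto, and Slilaty \cite{FPS}.
The link between toroidal graphs and the geometry of numbers is due to Schrijver \cite{Sch}.
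Declaring two complementary bases to be circuits is a standard way to obtain excluded minors from spikes, and Chen and Geelen \cite{CG} used it for frame and lifted-graphic matroids.
Geelen and Hoersch \cite{GH} related fragility to circuit-hyperplane relaxation.

\section{Preliminaries}\label{pre}

We use the matroid terminology of Oxley \cite{Oxley}.
Graphs are finite, and may have loops and parallel edges.
A \emph{cycle} of a graph has no repeated vertices.

\subsection*{Partial fields}

A \emph{partial field} $\PP=(R,\Gamma)$ consists of a commutative ring $R$ and a group $\Gamma$ of units of $R$ containing $-1$.
A \emph{$\PP$-matrix} is a matrix over $R$ whose subdeterminants all lie in $\Gamma\cup\{0\}$.
If $A$ is a $\PP$-matrix, then the sets of columns of $[I|A]$ with non-zero determinant are the bases of a matroid, and such a matroid is \emph{$\PP$-representable}.
An \emph{excluded minor for $\PP$} is a minor-minimal matroid that is not $\PP$-representable.
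Any two fields have a product partial field.
It has a homomorphism to each factor, and it represents precisely the matroids that both factors represent \cite{PvZ}.

We recall a familiar fact, with its usual proof, which is valid over any partial field.

\begin{lemma}\label{unique}
Let $A$ and $A'$ be $\PP$-matrices such that $[I|A]$ and $[I|A']$ represent the same binary matroid, with the same column labels.
Then $A'$ is obtained from $A$ by scaling rows and columns by elements of $\Gamma$.
\end{lemma}
\begin{proof}
The matrices have the same support, which we view as a bipartite graph.
Scale so that they agree on a maximal forest of this graph.
Suppose they still differ.
Choose a differing entry whose ends are joined by as short a path of agreeing entries as possible.
The entry and the path form a chordless cycle.
The corresponding square submatrix has two non-zero entries in each row and column.
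It is singular in the binary representation, and hence in both $A$ and $A'$.
Its determinant is a sum of two signed products of units, so the chosen entry is determined by the others, a contradiction.
\end{proof}

\subsection*{Fragility and branch-width}

An element $e$ of a matroid $M$ is \emph{$N$-flexible} if both $M\ba e$ and $M/e$ have an $N$-minor.
We call $M$ \emph{$N$-fragile} when it has an $N$-minor but no $N$-flexible element.
The branch-width of $M$ is denoted $\bw(M)$, and we take it to be at least one.
It does not increase in minors, and it drops by at most one when an element is removed.
The cycle matroid of the planar $\ell\times\ell$ grid has branch-width $\ell$ for $\ell\ge3$; see \cite{RS10,HM}.

\begin{theorem}[\cite{GGW02,GW02}]\label{gw}
Let $\mathbb F$ be a finite field and let $k$ be a positive integer.
\begin{enumerate}
\item The $\mathbb F$-representable matroids of branch-width at most $k$ are well-quasi-ordered by minors.
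\item A minor-closed class of $\mathbb F$-representable matroids has only finitely many excluded minors of branch-width at most $k$.
\end{enumerate}
\end{theorem}

\subsection*{Graphs on the torus}

A \emph{toroidal graph} is a graph together with an embedding in the torus.
We write $\mathsf H\cong\Z^2$ for the first homology group of the torus, and $\langle\cdot,\cdot\rangle$ for its intersection form.
When the torus is $\mathbb R^2/\Lambda$, we may identify $\mathsf H$ with the lattice $\Lambda$.
Then $\langle z,z'\rangle=\pm\det(z,z')/d$, where $d$ is the covolume of $\Lambda$.

A cycle $C$ has a class $[C]\in\mathsf H$, defined up to sign.
If $C$ is contractible, then $[C]=0$.
Otherwise $[C]$ is \emph{primitive}, that is, it is not a proper multiple of an element of $\mathsf H$.
In this case, we call $\pm[C]$ a \emph{slope} of the graph.

A \emph{surface minor} of $G$ is obtained by deleting edges and isolated vertices, and contracting non-loop edges.
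Each of its cycles arises from a unique cycle of $G$, and the two cycles have the same class.
The \emph{face-width} $\fw(G)$ is the least number of times that a non-contractible closed curve meets $G$.
The following facts are standard; see \cite[Chapter~5]{MT}.
For the first, take the class of a curve that attains the face-width, and divide it to make it primitive.

\begin{lemma}\label{fwfacts}
Let $G$ be a toroidal graph.
\begin{enumerate}
\item There is a primitive $w\in\mathsf H$ such that $|\langle w,[C]\rangle|\le\fw(G)$ for every cycle $C$ of $G$.
\item Deleting an edge, or contracting a non-loop edge, lowers the face-width by at most one.
\item If $\fw(G)\ge2$, then every loop of $G$ is contractible.
\end{enumerate}
\end{lemma}

We also need two theorems on minors.

\begin{theorem}[de Graaf and Schrijver \cite{dGS}]\label{dgs}
A toroidal graph of face-width $r\ge5$ has the Cartesian product of two cycles of length $\lfloor2r/3\rfloor$ as a minor.
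\end{theorem}

\begin{theorem}[Robertson and Seymour \cite{RS7}; see {\cite[Section~5.9]{MT}}]\label{rs}
For each toroidal graph $G_0$, there is an integer $r_0$ such that every toroidal graph of face-width at least $r_0$ has $G_0$ as a surface minor, up to a homeomorphism of the torus.
\end{theorem}

\subsection*{Lift matroids}

A set $\cB$ of cycles of a graph $G$ is a \emph{linear class} if no theta subgraph contains exactly two members of $\cB$.
The cycles in $\cB$ are \emph{balanced}.
The \emph{complete lift matroid} $L(G,\cB)$ has ground set $E(G)\cup t$, for a new element $t$.
Its bases are
\begin{itemize}
\item the sets $T\cup t$, where $T$ is a maximal forest of $G$; and
\item the sets $T\cup e$, where $T$ is a maximal forest and $e$ is an edge such that the cycle in $T\cup e$ is not balanced.
\end{itemize}
See \cite[Section~3]{Zas} for this and for the following facts.
We have $L(G,\cB)/t=M(G)$.
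Deleting an edge, or contracting a non-loop edge, commutes with forming the lift, where a cycle of the smaller graph is balanced when the cycle that it arises from is balanced.
A balanced loop is a loop of the matroid, while an unbalanced loop is parallel to $t$.

From now on, $G$ is toroidal and $\cB$ contains every contractible cycle.
The contractible cycles themselves form a linear class, and we omit $\cB$ from the notation when it is this class.
For a surface minor $H$ of $G$, we continue to write $\cB$ for the inherited linear class, and we set
\[
L^+(H,\cB)=L(H,\cB),\quad L^-(H,\cB)=L(H,\cB)\ba t,\quad L^0(H,\cB)=M(H).
\]
The next lemma is immediate from the facts above and Lemma~\ref{fwfacts}.

\begin{lemma}\label{minors}
\leavevmode
\begin{enumerate}
\item Every minor of $L(G,\cB)$ is isomorphic to $L^\varepsilon(H,\cB)$ for some surface minor $H$ of $G$ and some $\varepsilon\in\{+,-,0\}$.
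\item If $\fw(H)\ge2$, then deleting or contracting an edge of $H$ in $L^\varepsilon(H,\cB)$ gives $L^\varepsilon(H',\cB)$, for a surface minor $H'$ of $H$ with $\fw(H')\ge\fw(H)-1$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{width}
For each $\varepsilon\in\{+,-,0\}$, we have $\bw(L^\varepsilon(H,\cB))\ge(2\fw(H)-5)/3$.
\end{lemma}
\begin{proof}
Let $r=\fw(H)$.
The bound is trivial if $r\le4$.
Otherwise, Theorem~\ref{dgs} shows that $H$ has a planar $\ell\times\ell$ grid minor, where $\ell=\lfloor2r/3\rfloor\ge(2r-2)/3$.
So $M(H)$, and hence $L^+(H,\cB)$, has branch-width at least $\ell$.
Deleting $t$ lowers the branch-width by at most one.
\end{proof}

\section{Quaternary excluded minors of large branch-width}

This section proves Theorem~\ref{main}.
The idea is that the lift of a toroidal graph is $\GF(p)$-representable when its slopes miss a point of the projective line over $\GF(p)$.
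A square grid with side of order $\sqrt p$ has enough slopes to cover this line, but its minors of small face-width do not.

We begin with representability over an arbitrary partial field $\PP=(R,\Gamma)$.
A group homomorphism $\varphi\colon\mathsf H\to(R,+)$ \emph{fits} $(G,\cB)$ if $\varphi([C])=0$ for every cycle $C\in\cB$, and $\varphi([C])\in\Gamma$ for every other cycle $C$ of $G$.

\begin{theorem}\label{dictionary}
If some homomorphism $\varphi\colon\mathsf H\to(R,+)$ fits $(G,\cB)$, then $L(G,\cB)$ is $\PP$-representable.
The converse holds when every face of $G$ is a disc bounded by a cycle.
\end{theorem}
\begin{proof}
Orient the edges of $G$ and fix a maximal forest $T$.
Let $D=[I|A_0]$ be the totally unimodular representation of $M(G)$ with respect to $T$ whose integer kernel is the group $Z$ of integer flows on $G$.
For a function $g\colon E(G)\to R$ that is zero on $T$, let
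\[
D_g=\begin{bmatrix}1&g\\0&D\end{bmatrix},
\]
where the first column is labelled $t$.
For $z\in Z$, let $g(z)=\sum_e z_eg(e)$.
We identify an oriented cycle with its unit flow.

\begin{claim}\label{dets}
Let $X\subseteq E(G)\cup t$ with $|X|=|T|+1$.
The determinant of the columns of $D_g$ labelled by $X$ is $\pm1$ if $X$ is a maximal forest together with $t$; is $\pm g(C)$ if $X$ is a maximal forest together with an edge, and $C$ is the cycle in $X$; and is zero otherwise.
\end{claim}
\begin{subproof}
If $X$ contains no maximal forest, then expanding along the first row gives zero.
The case $t\in X$ follows from total unimodularity.
In the remaining case, replace one column of $C$ by the signed sum of the columns of $C$.
The new column has $g(C)$ in the first row and zeros elsewhere, and the other columns form a maximal forest.
\end{subproof}

Suppose that $\varphi$ fits.
For $e\notin T$, let $g(e)=\varphi([C_e])$, where $C_e$ is the fundamental cycle of $e$, oriented in the direction of $e$.
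These cycles generate $Z$, so $g(C)=\varphi([C])$ for every oriented cycle $C$.
By \ref{dets}, the matrix $D_g$ represents $L(G,\cB)$ over $\PP$.

Conversely, take a $\PP$-representation of $L(G,\cB)$ in standard form with respect to the basis $T\cup t$.
Removing the row and column of $t$ gives a representation of $M(G)$.
By Lemma~\ref{unique}, we can scale so that this representation is $D$.
The whole matrix is then $D_g$ for some $g$.
Every cycle is contained in a maximal forest together with one edge.
So, by \ref{dets}, we have $g(C)=0$ for each balanced cycle $C$, and $g(C)\in\Gamma$ for each other cycle.
The face boundaries are contractible cycles, so $g$ vanishes on them.
As $\mathsf H$ is the quotient of $Z$ by the face boundaries, $g$ induces a homomorphism that fits.
\end{proof}

Identify $\mathsf H$ with $\Z^2$.
For a prime $p$, each slope $\pm(a,b)$ determines a point $(a:b)$ of the projective line over $\GF(p)$, because $a$ and $b$ are coprime.

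\begin{corollary}\label{fields}
Let $G$ be a toroidal graph.
\begin{enumerate}
\item $L(G)$ is representable over every field that is not a finite field of prime order.
\item If the slopes of $G$ miss a point of the projective line over $\GF(p)$, then $L(G)$ is $\GF(p)$-representable. The converse holds when every face is a disc bounded by a cycle.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), let $\varphi(a,b)=a+b\tau$.
Over $\Q$, take $\tau$ to be a large integer.
Over any other field in (i), take $\tau$ outside the prime subfield.
Then $\varphi$ is non-zero on every slope of $G$.
For (ii), observe that a non-zero homomorphism $\Z^2\to\GF(p)$ vanishes at precisely the slopes that determine one particular point of the projective line, and that every point arises in this way.
\end{proof}

For $n\ge3$, let $Q_n$ be the image of the integer grid in the torus $\mathbb R^2/n\Z^2$.
It has $n^2$ vertices and $2n^2$ edges, and its faces are bounded by $4$-cycles.
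We identify $\mathsf H=n\Z^2$ with $\Z^2$ by dividing by $n$.

\begin{lemma}\label{gridslopes}
The slopes of $Q_n$ are the primitive vectors $\pm(a,b)$ with $|a|+|b|\le n$.
\end{lemma}
\begin{proof}
A cycle with class $(a,b)$ has at least $n|a|+n|b|$ edges, and at most $n^2$.
So $|a|+|b|\le n$.

For the converse, we may assume by symmetry that $a,b\ge0$.
Let $f(x,y)=bx-ay$.
Define a walk $v_0,v_1,\dotsc$ in the integer grid by setting $v_0=(0,0)$, and stepping right from $v_i$ if $f(v_i)<a$, and up otherwise.
Then $0\le f(v_i)<a+b$ for all $i$, and each step adds $b$ to $f$ modulo $a+b$.
As $a$ and $b$ are coprime, any $a+b$ consecutive values of $f(v_i)$ are distinct.
Hence any $a+b$ consecutive steps consist of $a$ steps right and $b$ steps up.
In particular, $v_{n(a+b)}=n(a,b)$.

Suppose that $v_j-v_i=n(x,y)$ for integers $x$ and $y$, where $0\le i<j<n(a+b)$.
Then $n|f(x,y)|<a+b\le n$, so $f(x,y)=0$.
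Thus $(x,y)$ is a positive multiple of $(a,b)$, and $j-i\ge n(a+b)$, a contradiction.
So the first $n(a+b)$ steps project to a cycle of $Q_n$ with class $(a,b)$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
There are matroids $M_p$, one for each odd prime $p$, with the following properties.
\begin{enumerate}
\item $M_p$ is an excluded minor for $\GF(p)$, and is representable over every field that is not a finite field of prime order. In particular, it is a quaternary excluded minor for the partial field $\GF(4)\times\GF(p)$.
\item $|E(M_p)|\le9p$ and $\bw(M_p)>\sqrt p/8-2$.
\item For each positive integer $k$, the following holds for all sufficiently large $p$. The matroid $M_p$ has a $U_{2,5}$-minor. Moreover, if $M'$ is obtained from $M_p$ by removing at most $k$ elements, and $N$ is a minor of $M'$ with at most $k$ elements, then all but at most one of the elements of $M'$ are $N$-flexible.
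\end{enumerate}
\end{theorem}
\begin{proof}
Let $n=\lceil\sqrt{2p}\,\rceil$, and note that $n\ge3$.

\begin{claim}\label{nonrep}
$L(Q_n)$ is not $\GF(p)$-representable.
\end{claim}
\begin{subproof}
Fix a point of the projective line over $\GF(p)$.
The integer vectors that reduce modulo $p$ to the corresponding one-dimensional subspace form a lattice of index $p$.
The closed square $|a|+|b|\le\sqrt{2p}$ has area $4p$.
So, by Minkowski's theorem, it contains a non-zero vector of this lattice.
Write this vector as $dz$, where $z$ is primitive and $d\ge1$.
As $d\le\sqrt{2p}<p$, the vector $z$ is also in the lattice.
By Lemma~\ref{gridslopes}, $\pm z$ is a slope of $Q_n$.
Thus the slopes cover the projective line, and Corollary~\ref{fields}(ii) applies.
\end{subproof}

By \ref{nonrep}, some minor $M_p$ of $L(Q_n)$ is an excluded minor for $\GF(p)$.
Now (i) follows from Corollary~\ref{fields}(i).
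Also,
\[
|E(M_p)|\le2n^2+1\le4p+4\sqrt{2p}+3\le9p.
\]
Since $M_p$ is not graphic, Lemma~\ref{minors}(i) allows us to assume that $M_p$ is $L^+(H)$ or $L^-(H)$, for a surface minor $H$ of $Q_n$.
Let $r=\fw(H)$.

\begin{claim}\label{bigfw}
$r>\sqrt p/5$.
\end{claim}
\begin{subproof}
By Lemma~\ref{fwfacts}(i), there is a primitive vector $w$ such that each slope of $H$ has a representative $z$ with $0\le\det(w,z)\le r$.
Only $\pm w$ can give $\det(w,z)=0$.
For each $j\in\{1,\dotsc,r\}$, the integer vectors $z$ with $\det(w,z)=j$ form a coset of $\Z w$.
At most $2n+1$ members $(a,b)$ of this coset satisfy $|a|+|b|\le n$.
Every slope of $H$ is a slope of $Q_n$.
So, by Lemma~\ref{gridslopes}, $H$ has at most $1+r(2n+1)$ slopes.

On the other hand, $L(H)$ is not $\GF(p)$-representable.
So $H$ has at least $p+1$ slopes, by Corollary~\ref{fields}(ii).
Hence $r(2n+1)\ge p$.
Since $2n+1<2\sqrt{2p}+3<5\sqrt p$, the claim follows.
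\end{subproof}

By \ref{bigfw} and Lemma~\ref{width}, we have $\bw(M_p)>2\sqrt p/15-5/3$, which proves (ii).

It remains to prove (iii).
View the torus as the unit square with opposite sides identified, and let $u$ be the image of the corners.
Join the centre of the square to each of the four corners, and add a loop at $u$ along one side.
Every cycle of the resulting graph $H_0$ is non-contractible, so $L^-(H_0)\cong U_{2,5}$.
By Theorem~\ref{rs} and \ref{bigfw}, the matroid $M_p$ has this as a minor when $p$ is large.

Consider the pairs $(N,\varepsilon)$ such that $|E(N)|\le k$ and $N$ is a minor of $L^\varepsilon(G)$ for some toroidal graph $G$.
Up to isomorphism there are finitely many of these pairs.
Choose one graph $G$ for each, and apply Theorem~\ref{rs}.
We obtain an integer $r_0\ge2$ such that, for every such pair $(N,\varepsilon)$ and every toroidal graph $G'$ with $\fw(G')\ge r_0$, the matroid $L^\varepsilon(G')$ has an $N$-minor.

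By \ref{bigfw}, we may assume that $r\ge r_0+k+1$.
Let $M'$ and $N$ be as in (iii).
By Lemma~\ref{minors}(ii), we have $M'=L^\varepsilon(H')$ for some $\varepsilon$ and some toroidal graph $H'$ with $\fw(H')\ge r_0+1$.
So $(N,\varepsilon)$ is one of our pairs.
For each edge $e$ of $H'$, both $M'\ba e$ and $M'/e$ have the form $L^\varepsilon(G')$ with $\fw(G')\ge r_0$, and so both have an $N$-minor.
Thus every element of $M'$ other than $t$ is $N$-flexible.
\end{proof}

\section{Fragile matroids of large branch-width}

In this section, we allow non-contractible cycles to be balanced.
We use toroidal graphs that are the union of two Hamiltonian cycles, and work throughout in the following setting.

\begin{itemize}[label=$(\diamondsuit)$]
\item Let $n\ge5$, let $m=f_n$ and $s=f_{n-1}$ be consecutive Fibonacci numbers, where $f_1=f_2=1$, and let
\[
\Lambda=\{(x,y)\in\Z^2:x+sy\equiv0\pmod m\}.
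\]
Let $G_n$ be the image of the integer grid in $\mathbb R^2/\Lambda$, and identify $\mathsf H$ with $\Lambda$.
\end{itemize}

The vertices of $G_n$ can be labelled by $\Z/m\Z$ so that the horizontal edges join $j$ to $j+1$, and the vertical edges join $j$ to $j+s$.
As $2\le s\le m-2$, every face is bounded by a $4$-cycle.
The horizontal edges form a Hamiltonian cycle $A$ with class $(m,0)$.
Since $s$ and $m$ are coprime, the vertical edges form a Hamiltonian cycle $B$ with class $(0,m)$.

A cycle with class $(x,y)$ has at least $|x|$ horizontal edges and at least $|y|$ vertical edges, so
\begin{equation}\label{size}
|x|+|y|\le m.
\end{equation}
It follows that $A$ is the only non-contractible cycle with $y=0$, and $B$ is the only one with $x=0$.
By Cassini's identity, $s^2\equiv\delta\pmod m$ for some $\delta\in\{1,-1\}$.
So the map $(x,y)\mapsto(y,\delta x)$ preserves $\Lambda$, and induces an automorphism of the toroidal graph $G_n$ that swaps $A$ and $B$.

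Let $\cB_A$ consist of $A$ and the contractible cycles, and define $\cB_B$ similarly.
These are the sets of cycles with $y=0$ and with $x=0$, respectively, so they are linear classes.
Their union is also a linear class, because two cycles in a theta subgraph share an edge, whereas $A$ and $B$ do not.
Let
\[
K_n=L(G_n,\cB_A),\quad K_n'=L(G_n,\cB_B),\quad J_n=L(G_n,\cB_A\cup\cB_B).
\]
Then $K_n\cong K_n'$.
The homomorphism $(x,y)\mapsto y$ fits $(G_n,\cB_A)$ over $\Q$, so $K_n$ is rational, by Theorem~\ref{dictionary}.

The next lemma explains the choice of Fibonacci numbers.

\begin{lemma}\label{labels}
$(\diamondsuit)$ Let $H$ be a surface minor of $G_n$ that has face-width $r$ and has a cycle with class $\pm(m,0)$.
Then every cycle of $H$ has a class $(x,y)$ with $|y|\le12r^2$.
In particular, $\fw(G_n)\ge\sqrt{m/12}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{fwfacts}(i), there is a non-zero $(w_1,w_2)\in\Lambda$ such that $|w_1y-w_2x|\le rm$ for the class $(x,y)$ of each cycle of $H$.
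Taking $(x,y)=(m,0)$ gives $|w_2|\le r$.
So, by \eqref{size}, every such class satisfies
\begin{equation}\label{prod}
|w_1||y|\le2rm.
\end{equation}
If $w_2=0$, then $|w_1|\ge m$, so $|y|\le2r$.
If $m^2<6r^2$, then $|y|\le m<3r$.
In either case the bound holds.
So assume that $j=|w_2|\ge1$ and $m^2\ge6r^2$.

Let $\alpha=(\sqrt5-1)/2$, so that $|s-\alpha m|=\alpha^n\le1/m$.
For every integer $\ell$, the product $(\ell-j\alpha)(\ell+j/\alpha)=\ell^2+\ell j-j^2$ is a non-zero integer.
If $|\ell-j\alpha|\le1/2$, then $|\ell+j/\alpha|\le j\sqrt5+1/2\le3j$.
Thus $|\ell-j\alpha|\ge1/(3j)$ for all $\ell$.
Now $|w_1|=|\ell m-js|$ for some integer $\ell$, so
\[
|w_1|\ge m|\ell-j\alpha|-j|s-\alpha m|\ge\frac m{3r}-\frac rm\ge\frac m{6r}.
\]
By \eqref{prod}, we have $|y|\le12r^2$.
For the last assertion, take $H=G_n$ and consider the cycle $B$.
\end{proof}

\begin{theorem}\label{second}
Let $\cM$ be the class of matroids isomorphic to a minor of $K_n$ for some $n\ge5$.
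Then $\cM$ is a minor-closed class of rational matroids with the following properties.
\begin{enumerate}
\item For every positive integer $k$ and every prime $p>3(3k+5)^2$, the members of $\cM$ of branch-width at most $k$ are $\GF(p^2)$-representable. Hence these members are well-quasi-ordered, and $\cM$ has only finitely many excluded minors of branch-width at most $k$.
\item $\cM$ has infinitely many excluded minors. Indeed, for each $n\ge5$, one of $J_n$ and $J_n\ba t$ is an excluded minor for $\cM$. Likewise, for each field of characteristic zero, one of them is an excluded minor for that field.
\item Each $K_n$ is $(F_7^-)^*$-fragile, and $\bw(K_n)\ge(\sqrt{f_n/3}-5)/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M\in\cM$ with $\bw(M)\le k$.
By Lemma~\ref{minors}(i), we have $M\cong L^\varepsilon(H,\cB_A)$ for a surface minor $H$ of some $G_n$.
By Lemma~\ref{width}, $\fw(H)\le(3k+5)/2$.
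If $H$ has no cycle with class $\pm(m,0)$, then its balanced cycles are its contractible cycles, and $M$ is $\GF(p^2)$-representable by Corollary~\ref{fields}(i).
Otherwise, Lemma~\ref{labels} shows that the class of each cycle of $H$ has $|y|\le3(3k+5)^2<p$.
Then $(x,y)\mapsto y$ fits $(H,\cB_A)$ over $\GF(p)$, and Theorem~\ref{dictionary} applies.
This proves the first assertion of (i).

An excluded minor for $\cM$ of branch-width at most $k$ is also an excluded minor for $\{M\in\cM:\bw(M)\le k\}$.
So the rest of (i) follows from Theorem~\ref{gw}.

For (ii) and (iii), we compare bases.
Since $A$ and $B$ are Hamiltonian, neither is properly contained in a basis of $L(G_n)$.
Hence the bases of $K_n$, $K_n'$, and $J_n$ are those of $L(G_n)$ other than $A$, other than $B$, and other than both, respectively.
None of these four matroids has a loop or a coloop.
So two of them that differ in a single basis $X$ become equal on deleting an element of $X$, or on contracting an element outside $X$.

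\begin{claim}\label{Jminors}
For each edge $e$ of $G_n$, the matroids $J_n\ba e$, $J_n/e$, and $J_n/t$ are in $\cM$.
\end{claim}
\begin{subproof}
If $e\in A$, then $J_n\ba e=K_n'\ba e$ and $J_n/e=K_n/e$.
If $e\in B$, then $J_n\ba e=K_n\ba e$ and $J_n/e=K_n'/e$.
Finally, $J_n/t=K_n/t$.
\end{subproof}

\begin{claim}\label{Jnonrep}
$J_n$ is not representable over any field of characteristic zero.
\end{claim}
\begin{subproof}
Otherwise, by Theorem~\ref{dictionary}, some homomorphism $\varphi$ from $\Lambda$ to such a field fits $(G_n,\cB_A\cup\cB_B)$.
Then $\varphi(m,0)=\varphi(0,m)=0$.
For $(x,y)\in\Lambda$, we have $m(x,y)=x(m,0)+y(0,m)$, so $\varphi(x,y)=0$.
But a vertical edge and a subpath of $A$ form a cycle with $y=\pm1$, and this cycle is not balanced.
\end{subproof}

By \ref{Jminors}, every proper minor of $J_n$, except possibly $J_n\ba t$, is in $\cM$ and is therefore rational.
By \ref{Jnonrep}, $J_n\notin\cM$.
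So $J_n$ is an excluded minor for $\cM$ if $J_n\ba t\in\cM$, and otherwise $J_n\ba t$ is.
The same argument applies to any field of characteristic zero.
As $|E(J_n)|=2f_n+1$, this proves (ii).

\begin{claim}\label{nonfano}
$K_n$ has an $(F_7^-)^*$-minor.
\end{claim}
\begin{subproof}
Delete all vertical edges other than those from $0$ to $s$ and from $1$ to $s+1$.
Then contract edges of $A$ to leave a $4$-cycle on the vertices $0$, $1$, $s$, and $s+1$.
The result is a complete graph on four vertices.
Each of its triangles has $|y|=1$, and its three $4$-cycles have $|y|$ equal to $0$, $0$, and $2$.
Were all three $4$-cycles balanced, the complete lift would be $F_7^*$.
The lift that we have is obtained from this by relaxing a circuit-hyperplane, so it is $(F_7^-)^*$.
\end{subproof}

For $e\in A$, we have $K_n\ba e=L(G_n)\ba e$.
For each other element $e$, we have $K_n/e=L(G_n)/e$.
Now $L(G_n)$ is quaternary, by Corollary~\ref{fields}(i), whereas $(F_7^-)^*$ is not.
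So no element of $K_n$ is $(F_7^-)^*$-flexible.
By \ref{nonfano}, $K_n$ is $(F_7^-)^*$-fragile.
The bound on its branch-width follows from Lemmas~\ref{width} and~\ref{labels}.
\end{proof}

\section{Final remarks}

Theorem~\ref{second} has a quantitative consequence for finite fields.
The constant in the Bounded Canopy Conjecture must grow at least as fast as the square root of a prime field's order, even when $N$ is one fixed seven-element matroid.

\begin{corollary}
For every prime $p\ge7$, there is a $\GF(p)$-representable $(F_7^-)^*$-fragile matroid of branch-width more than $\sqrt p/8-2$.
\end{corollary}
\begin{proof}
Choose $n$ maximal such that $f_n<p$.
Then $n\ge5$ and $f_n\ge p/2$.
By \eqref{size}, the homomorphism $(x,y)\mapsto y$ fits $(G_n,\cB_A)$ over $\GF(p)$, so $K_n$ is $\GF(p)$-representable.
By Theorem~\ref{second}(iii), it is $(F_7^-)^*$-fragile, and $\bw(K_n)\ge\sqrt p/(3\sqrt6)-5/3$.
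\end{proof}

It also shows that well-quasi-ordering cannot be tested one branch-width at a time.

\begin{corollary}
There is a minor-closed class of matroids that contains an infinite antichain, but whose members of branch-width at most $k$ are well-quasi-ordered for every $k$.
\end{corollary}
\begin{proof}
Add to $\cM$ all matroids isomorphic to $J_n$ or $J_n\ba t$ for some $n\ge5$.
By \ref{Jminors}, the resulting class is minor-closed.
It contains infinitely many excluded minors for $\cM$, and these form an antichain.
By Lemmas~\ref{width} and~\ref{labels}, only finitely many of the added matroids, up to isomorphism, have branch-width at most $k$.
The result now follows from Theorem~\ref{second}(i).
\end{proof}

Theorem~\ref{main} does not contradict the conjecture of Mayhew, Whittle, and van Zwam, since the partial field varies with $p$.
It shows that a proof of the conjecture by bounding branch-width has to use more about the partial field than the finite field to which it maps.
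By Theorem~\ref{main}(i), the same is true with $\GF(4)$ replaced by any finite field of non-prime order.
We do not know whether the same is true for a fixed finite field of odd prime order.

\end{document}
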